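\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bP}{\mathbb P}
\newcommand{\1}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\rd}{\mathrm d}
\newcommand{\lr}{\leftrightarrow}
\DeclareMathOperator{\dist}{dist}

\title[Anisotropic long-range percolation]{Two-point function estimates for\\ anisotropic long-range percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider long-range percolation on $\Z^d$ with a kernel of $\alpha$-stable type, $0<\alpha<2$, whose spectral measure is non-degenerate but otherwise arbitrary. Under the triangle condition, we prove that the two-point function is pointwise comparable to the random walk Green function, uniformly up to the critical point. For $d>3\alpha$, we verify this condition for all sufficiently spread-out kernels, and without a large parameter if the spectral measure is not purely singular or if $\alpha<1/3$.
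\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background}
Let $J:\Z^d\to[0,\infty)$ be symmetric and summable. In long-range percolation with parameter $\beta>0$, each pair $\{x,y\}$ is independently declared an open edge with probability $1-e^{-\beta J(x-y)}$. The two-point function $\tau_\beta(x)$ is the probability that an open path joins $0$ to $x$. Let $\beta_c$ be the threshold for the existence of an infinite cluster. Mean-field theory predicts that, in high dimensions, $\tau_{\beta_c}$ is comparable to the Green function of the random walk with step distribution proportional to $J$. For example, if $0<\alpha<2$, $d>3\alpha$ and
\begin{equation}\label{e:iso}
J(x)\asymp|x|^{-d-\alpha},
\end{equation}
then the prediction is $\tau_{\beta_c}(x)\asymp|x|^{\alpha-d}$.

Much is known under \eqref{e:iso}. Chen and Sakai \cite{CS15} used the lace expansion to prove the prediction for a class of spread-out kernels, and Liu \cite{Liu25} obtained bounds that are uniform near $\beta_c$. Without a spread-out parameter, averaged upper and lower bounds were proved in \cite{Hut22} and, for $\alpha<1$, in \cite{BB24}. Hutchcroft \cite{Hut24} made these bounds pointwise for $\alpha<1$, and later developed a renormalization method for a wider long-range regime \cite{Hut25}.

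However, \eqref{e:iso} describes only a small part of the kernels of $\alpha$-stable type. Edges may be restricted to cones or coordinate axes, or their directions may follow a singular measure. The infrared bound of Heydenreich, van der Hofstad and Sakai \cite{HHS08} does not require \eqref{e:iso}, but it is an estimate in Fourier space. To our knowledge, the pointwise problem for such kernels has remained open, even in the spread-out case. There are two difficulties. A path may need several long edges to reach its target, and the Green function need not be comparable to any function of $|x|$.

In this article, we prove the mean-field prediction for every non-degenerate spectral measure under the triangle condition, and we verify that condition in a large class of cases. The bounds hold uniformly for $\beta_c/2\le\beta\le\beta_c$. In particular, they describe subcritical decay when the one-edge asymptotics $\tau_\beta\sim\mathrm{const}\cdot J$ of \cite{Aou21} fails.

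Some related work and methods should be mentioned. The effect of several large jumps on stable densities and potential kernels is studied in \cite{Wat07,BS07}. Two-sided heat kernel bounds are proved in \cite{KKK22} for jumps along the axes and in \cite{Kan21} for jumps in cones. Our basic differential inequality is that of Aizenman and Newman \cite{AN84}. The idea of following the susceptibility and spatial moments as edges are added in order of length comes from \cite{Hut25}. The continuity argument used for spread-out kernels is familiar from \cite{HS90}, although we do not use the lace expansion.

\subsection{Setup and main result}
Let $d\ge2$ and $0<\alpha<2$. By a \emph{spectral measure} we mean a finite Borel measure $\sigma$ on the unit sphere whose support spans $\R^d$. We associate with it the finite symmetric measure
\[
\mu(A):=\int\!\!\int_{\R}\1_A(t\theta)\,\frac{\rd t}{(1+|t|)^{1+\alpha}}\,\sigma(\rd\theta).
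\]
Away from the origin, $\mu$ is comparable to a symmetric $\alpha$-stable L\'evy measure, and every non-degenerate one arises in this way.

A \emph{kernel} is a symmetric summable function $K:\Z^d\to[0,\infty)$ with $K(0)=0$. We identify functions on $\Z^d$ with measures on $\R^d$. Throughout, $J$ is a kernel whose support generates $\Z^d$ and which satisfies, for some $\kappa,L\ge1$,
\begin{equation}\label{e:J}
J(x)\le\kappa L^{-d}\mu\big(B(x/L,\kappa)\big),\qquad
\mu\big(B(z,1)\big)\le\kappa J\big(B(Lz,L\kappa)\big)
\end{equation}
for all $x\in\Z^d$ and $z\in\R^d$. Large $L$ corresponds to a spread-out model. We have $1/\|J\|_1\le\beta_c<\infty$. Define
\[
\Psi(x):=\mu^{*d}\big(B(x,1)\big),\qquad
\Phi_R(x):=\int_1^R r^{\alpha-d}\,\Psi(x/r)\,\frac{\rd r}{r},\qquad
G_\lambda:=\sum_{n\ge0}\Big(\frac{\lambda J}{\|J\|_1}\Big)^{*n}.
\]
For $\beta\in[\beta_c/2,\beta_c]$ we always write
\[
R=R(\beta):=(1-\beta/\beta_c)^{-1/\alpha}\in[2^{1/\alpha},\infty].
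\]

\begin{theorem}\label{t:main}
Suppose that one of the following conditions holds.
\begin{itemize}
\item[(a)] There are a spectral measure $\sigma'\le\sigma$ and $\gamma\ge0$ with $\gamma>3\alpha-1$ such that $\sup_{\theta,\eps}\eps^{-\gamma}\sigma'(B(\theta,\eps))<\infty$.
\item[(b)] $d>3\alpha$ and $L\ge L_0$, for a sufficiently large $L_0=L_0(d,\alpha,\sigma,\kappa)$.
\item[(c)] The triangle condition $\tau_{\beta_c}^{*3}(0)<\infty$ holds.
\end{itemize}
Then, uniformly in $\beta\in[\beta_c/2,\beta_c]$ and $x\in\Z^d$,
\begin{equation}\label{e:main}
\tau_\beta(x)\asymp\Phi_R(x)\asymp G_{\beta/\beta_c}(x).
\end{equation}
Conversely, if $d>3\alpha$, then \eqref{e:main} implies {\rm(c)}.
\end{theorem}

We complete the proof in Section \ref{s:lower}. Condition (a) holds for every $\sigma$ when $\alpha<1/3$, with $\gamma=0$. It also holds when $d>3\alpha$ and $\sigma$ has a non-zero absolutely continuous part, with $\gamma=d-1$. We do not prove the triangle condition when both (a) and (b) fail. The theorem gives no information for $d\le3\alpha$, where its lower bound shows that (c) is false.

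The next two corollaries evaluate $\Phi_R$ in concrete cases. In the first, the anisotropy is visible only beyond the length $R$.

\begin{corollary}\label{c:cone}
Let $d>3\alpha$, and let $V$ be a non-empty finite union of open circular double cones with vertex $0$ and half-angles less than $\pi/2$. If $J(x)\asymp\1_V(x)|x|^{-d-\alpha}$, then for $\beta\in[\beta_c/2,\beta_c]$ and $x\ne0$,
\[
\tau_\beta(x)\asymp|x|^{\alpha-d}\Big(1\wedge\frac R{|x|}\Big)^{2\alpha}\Big(1\wedge\frac R{\dist(x,V)}\Big)^{\alpha}.
\]
\end{corollary}

In the second, even the critical decay exponent can depend on the direction.

\begin{corollary}\label{c:axes}
Let $\sigma=\sum_{i=1}^d\delta_{e_i}$, and suppose that one of {\rm(a)--(c)} holds. For example, let $\alpha<1/3$, let $J(ne_i)\asymp|n|^{-1-\alpha}$, and let $J$ vanish off the axes. Then
\[
\tau_\beta(x)\asymp\int_1^R r^{\alpha(d+1)}\prod_{i=1}^d(r+|x_i|)^{-1-\alpha}\,\frac{\rd r}r .
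\]
In particular, for $1\le k\le d$ and $n\ge2$,
\[
\tau_{\beta_c}\big(n(e_1+\dots+e_k)\big)\asymp
\begin{cases}
n^{-k(1+\alpha)}&\text{if }k(1+\alpha)<d-\alpha,\\
n^{\alpha-d}\log n&\text{if }k(1+\alpha)=d-\alpha,\\
n^{\alpha-d}&\text{if }k(1+\alpha)>d-\alpha.
\end{cases}
\]
\end{corollary}

Section \ref{s:aux} contains the convolution estimates and percolation inequalities that we need, together with a rough upper bound which shows that (a) and (b) imply (c). In Section \ref{s:upper}, we prove the sharp upper bound by sorting paths according to the largest scale at which they use edges in $d$ independent directions. In Section \ref{s:lower}, we obtain the lower bound by prescribing the long pivotal edges.

\subsection*{Notation}
The letters $c,C$ denote positive constants which may change from line to line. They never depend on $\beta$, $x$ or the scale $r$. We write $f\asymp g$ if $cg\le f\le Cg$, and $a\wedge b$ for the minimum. The ball $B(x,r)$ is open and Euclidean. We put $K_{\le r}=K\1_{\{|x|\le r\}}$ and $K_{>r}=K-K_{\le r}$. An edge is said to be in a symmetric set if its displacement is. For percolation with edge probabilities $1-e^{-K}$, we denote the law by $\bP_K$, the two-point function by $\tau_K$, and the susceptibility by $\chi_K=\|\tau_K\|_1$. The subscript $\beta$ abbreviates $\beta J$.

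\section{Rough upper bounds and auxiliary results}\label{s:aux}

Choose linearly independent $\theta_1,\dots,\theta_d$ in the support of $\sigma$. Fix $\delta>0$ so small that $|\det(\theta_1',\dots,\theta_d')|\ge c$ whenever each unit vector $\theta_i'$ is within angle $2\delta$ of $\pm\theta_i$. Let $\Gamma_i$ be the set of non-zero vectors at angle less than $\delta$ from $\pm\theta_i$. These cones are pairwise disjoint. Put
\[
\Gamma_{i,r}:=\Gamma_i\cap\{r<|x|\le2r\}.
\]
For $r\ge1$, the dilation $\mu_r(A):=\mu(A/r)$ has radial density $r^\alpha(r+|t|)^{-1-\alpha}$. Therefore
\begin{equation}\label{e:dil}
r^{-1}\mu\le\mu_r\le r^\alpha\mu,\qquad \Psi(x/r)=\mu_r^{*d}\big(B(x,r)\big).
\end{equation}
It follows that \eqref{e:J} implies the same condition with $L=1$ and a larger $\kappa$.

Our first lemma explains why $d$ jumps suffice. Its proof is a quantitative form of the elimination step in Carath\'eodory's theorem.

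\begin{lemma}\label{l:psi}
Let $k\ge1$ and $A\ge1$. The following hold with constants that may depend on $k$ and $A$.
\begin{itemize}
\item[(i)] $\mu^{*(d+k)}\le C\mu^{*d}$.
\item[(ii)] $c(1+|x|)^{-d(1+\alpha)}\le\Psi(x)\le C$.
\item[(iii)] $\mu^{*k}(B(x,A))\le C\Psi(x)$. Moreover, $\Psi(y)\asymp\Psi(x)\asymp\Psi(x/a)$ if $|x-y|\le A$ and $1\le a\le A$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) It suffices to take $k=1$. Put $f(t)=(1+|t|)^{-1-\alpha}$. Given unit vectors $v_0,\dots,v_d$, choose a non-trivial relation $\sum_ia_iv_i=0$. For $a_j\ne0$, let $\Omega_j$ be the set of $t\in\R^{d+1}$ for which $j$ minimizes $(1+|t_j|)/|a_j|$. These sets cover $\R^{d+1}$. On $\Omega_j$, set $s_i=t_i-t_ja_i/a_j$ for $i\ne j$. Then
\[
\sum_it_iv_i=\sum_{i\ne j}s_iv_i,\qquad 1+|s_i|\le2(1+|t_i|).
\]
The map $t\mapsto(t_j,s)$ preserves Lebesgue measure. Integrating out $t_j$, we obtain for Borel $\phi\ge0$
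\[
\int\phi\Big(\sum_it_iv_i\Big)\prod_if(t_i)\,\rd t
\le2^{d(1+\alpha)}\|f\|_1\sum_{j=0}^d\int\phi\Big(\sum_{i\ne j}s_iv_i\Big)\prod_{i\ne j}f(s_i)\,\rd s .
\]
Integration against $\sigma^{\otimes(d+1)}$ proves (i).

(ii) Restrict the $i$-th direction in $\mu^{*d}$ to $\Gamma_i$. The map $t\mapsto\sum_it_iv_i$ and its inverse are then uniformly bounded, so $\mu^{*d}(\rd x)\ge c(1+|x|)^{-d(1+\alpha)}\rd x$. The upper bound holds since $\mu$ is finite.

(iii) By (ii) and (i),
\[
c\,\mu^{*k}(B(x,A))\le\int\Psi(x-y)\,\mu^{*k}(\rd y)=\mu^{*(d+k)}(B(x,1))\le C\Psi(x).
\]
The remaining assertions follow from the case $k=d$ and \eqref{e:dil}.
\end{proof}

We next transfer estimates between $\mu$ and $J$. For Borel $E\subset(\R^d)^k$, let $E^+$ be the set obtained by moving each of the $k$ components by less than $\kappa+1$. Then
\begin{equation}\label{e:transfer}
J^{\otimes k}(LE)\le C\mu^{\otimes k}(E^+),\qquad \mu^{\otimes k}(E)\le CJ^{\otimes k}(LE^+),
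\end{equation}
where $C=C(d,k,\kappa)$. For the first bound, sum the product of the first inequalities in \eqref{e:J}, noting that a ball of radius $L\kappa$ contains at most $CL^d$ lattice points. For the second, integrate the product of the second inequalities over the componentwise unit neighborhood of $E$.

\begin{lemma}\label{l:J}
Let $J^i_r:=\1_{\Gamma_i}J_{>Lr}$. There are $r_0\ge2(\kappa+1)$ and $c,C$, depending only on $d,\alpha,\sigma,\kappa$, such that for $r\ge r_0$,
\begin{gather}
c\le\|J\|_1\le C,\qquad J(x)\le CL^{-d}(1+|x|/L)^{-1-\alpha},\label{e:J1}\\
cr^{-\alpha}\le J(\Gamma_{i,Lr})\le\|J_{>Lr}\|_1\le Cr^{-\alpha},\label{e:J2}\\
\|J^1_r*\dots*J^d_r\|_\infty\le CL^{-d}r^{-d-d\alpha}.\label{e:J3}
\end{gather}
\end{lemma}

\begin{proof}
The bounds on masses follow from \eqref{e:transfer}. For the lower bound in \eqref{e:J2}, take for $E$ the part of $\{5r/4\le|z|\le7r/4\}$ within angle $\delta/2$ of $\pm\theta_i$. Then $\mu(E)\ge cr^{-\alpha}$, and $E^+\subset\Gamma_{i,r}$ for large $r$. The pointwise bound in \eqref{e:J1} holds because a line meets a ball of radius $\kappa$ in length at most $2\kappa$.

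For \eqref{e:J3}, insert \eqref{e:J} in each factor. Given $z_1,\dots,z_d$, there are at most $CL^{d(d-1)}$ choices of lattice points $u_i\in B(Lz_i,L\kappa)$ with sum $x$. Hence the convolution at $x$ is at most
\[
CL^{-d}\mu^{\otimes d}\Big\{z:\ \Big|\sum_iz_i-x/L\Big|<d\kappa,\ |z_i|>r/2,\ \angle(z_i,\pm\theta_i)\le2\delta\text{ for all }i\Big\}.
\]
For fixed directions, the radial variables have density at most $Cr^{-d(1+\alpha)}$. By the determinant bound, they range over a set of bounded Lebesgue measure.
\end{proof}

We now turn to percolation. We use the Harris inequality, the BK inequality \cite{BK85}, and the sharpness theorem: $\chi_\beta<\infty$ for every $\beta<\beta_c$ \cite{AB87,DT16}. Since paths are finite, $\tau_{\lambda K}\uparrow\tau_K$ as $\lambda\uparrow1$.

A configuration with kernel $K+M$ is the union of independent configurations with kernels $K$ and $M$. Cutting a self-avoiding path at its $M$-edges and applying the BK inequality gives
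\begin{equation}\label{e:exp}
\tau_{K+M}\le\sum_{n\ge0}\tau_K*(M*\tau_K)^{*n},\qquad\text{hence}\qquad
\frac1{\chi_K}-\|M\|_1\le\frac1{\chi_{K+M}}\le\frac1{\chi_K}.
\end{equation}
In particular, $\chi_{\beta_c}=\infty$, and $\beta\mapsto\tau_\beta\in\ell^1$ is continuous on $[0,\beta_c)$.

The following lemma bounds chains of distinct clusters from below. For $n=1$ it is the argument of \cite{AN84}.

\begin{lemma}\label{l:chain}
Suppose $\chi_K<\infty$. Let $\rho\in(0,\infty]$ and $g=\tau_{K_{\le\rho}}$. Given $b_0=0$, $a_1,b_1,\dots,a_n,b_n$ and $a_{n+1}=x$, let $F(a,b)$ be the event that $b_0,\dots,b_n$ lie in distinct clusters and each $b_l$ is joined to $a_{l+1}$ by open edges of length at most $\rho$. For non-negative $M_1,\dots,M_n\in\ell^1(\Z^d)$,
\begin{equation}\label{e:chain}
\begin{split}
\sum_{a,b}\bP_K(F(a,b))\prod_{l=1}^nM_l(b_l-a_l)
&\ge g^{*(n+1)}*M_1*\dots*M_n(x)\\
&\quad-\sum_{0\le i<j\le n}\big[(g^{*2}*V_{ij})\,\tau_K\big]*g^{*2}*W_{ij}(x).
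\end{split}
\end{equation}
Here $V_{ij}=g^{*(j-i-1)}*M_{i+1}*\dots*M_j$, and $W_{ij}$ is the convolution of $g^{*(n-j+i)}$ with all the remaining $M_l$.
\end{lemma}

\begin{proof}
Write $g_l=g(a_{l+1}-b_l)$, and let $F_j$ be the event defined like $F(a,b)$ using only $l\le j$. Condition on the clusters of $b_0,\dots,b_{j-1}$, with their edges, and let $A$ be their vertex set. The edges not touching $A$ retain their original law. By the BK inequality, a path from $b_j$ to $a_{j+1}$ that avoids $A$ and uses edges of length at most $\rho$ is open with probability at least
\[
g_j-\sum_{w\in A}g(w-b_j)g(a_{j+1}-w).
\]
Suppose that $F_{j-1}$ occurs and $w$ is in the cluster of $b_i$, where $i<j$. Then $w$ is joined to some vertex $z$ of the $i$-th path by a path edge-disjoint from all $j$ paths. A second application of the BK inequality gives
\begin{align*}
\bP_K(F_j)\ge g_j\bP_K(F_{j-1})-\sum_{i<j}\Big(\prod_{l<j,\,l\ne i}g_l\Big)\sum_{z,w}
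&g(z-b_i)g(a_{i+1}-z)\tau_K(w-z)\\
&\times g(w-b_j)g(a_{j+1}-w).
\end{align*}
Iterate from $\bP_K(F_0)=g_0$, multiply by $\prod_lM_l(b_l-a_l)$, and sum. The part of the chain between $z$ and $w$ contributes $(g^{*2}*V_{ij})(w-z)$, and the other factors contribute $g^{*2}*W_{ij}$.
\end{proof}

\begin{lemma}\label{l:russo}
Let $K,M$ be kernels with $\chi_{K+M}<\infty$. Write $\tau_t=\tau_{K+tM}$ and $\chi_t=\|\tau_t\|_1$. For almost every $t\in[0,1]$,
\begin{equation}\label{e:russo}
0\le\tau_t'\le\tau_t*M*\tau_t,\qquad
\chi_t'\ge\chi_t^2\sum_uM(u)\big(1-\tau_t^{*3}(u)\big).
\end{equation}
Consequently, if $\sum_uM(u)\tau_{K+M}^{*3}(u)\le\|M\|_1/2$, then $\chi_K\le2/\|M\|_1$.
\end{lemma}

\begin{proof}
Russo's formula reads
\[
\tau_t'(x)=\sum_{a,b}M(b-a)\,\bP_{K+tM}(0\lr a,\ b\lr x,\ a\not\lr b).
\]
By the BK inequality, the probability is at most $\tau_t(a)\tau_t(x-b)$. This gives the first inequality. It also justifies the integrated formula in infinite volume, by dominated convergence from finite boxes. The second inequality is \eqref{e:chain} with $n=1$ and $\rho=\infty$, summed over $x$. Under the last hypothesis, $-(1/\chi_t)'\ge\|M\|_1/2$, and we integrate over $[0,1]$.
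\end{proof}

\begin{proposition}\label{p:triangle}
Each of the conditions {\rm(a)} and {\rm(b)} implies {\rm(c)}.
\end{proposition}

\begin{proof}
We use a kernel $J'\le J$ which satisfies \eqref{e:J} for some spectral measure. In case (b), take $J'=J$. In case (a), we have $d>3\alpha$ because $\gamma\le d-1$, and we may assume $L=1$. Let $\mu'$ be associated with $\sigma'$ and put
\[
J'(x):=J(x)\wedge\mu'(B(x,\kappa+1))\le C|x|^{-1-\alpha-\gamma}.
\]
If $\mu'(B(z,1))>0$, then \eqref{e:J} provides $x\in B(z,\kappa)$ with $J(x)\ge c\mu'(B(z,1))$. Thus $J'$ satisfies \eqref{e:J} for $\sigma'$ with a larger $\kappa$. In this proof, $\Gamma_i$, $J^i_r$ and $r_0$ refer to $J'$. Put $K^i_r=\beta(J-J^i_r)$.

\smallskip
\emph{A rough upper bound.} Suppose that for some $a>0$ and $r_1\ge r_0$,
\begin{equation}\label{e:hyp}
\beta\le a,\qquad \chi_{K^i_r}\le ar^\alpha\quad\text{for all }i\text{ and }r\ge r_1.
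\end{equation}
We claim that
\begin{equation}\label{e:rough}
\tau_\beta^{*3}\le\delta_0+CL^{-d},
\end{equation}
where $C$ may depend on $a$ and $r_1$, but is independent of $L$ in case (b).

Write the configuration as the union of independent configurations with kernels $\beta J'$ and $\beta(J-J')$. Call the edges of the first one marked. Consider a self-avoiding open path from $0$ to $x\ne0$. Suppose first that, for some $i$, it has no marked edge in $\Gamma_i$ longer than $Lr_1$. The probability that such a path exists is at most $f_*(x):=\sum_i\beta J*\tau_{K^i_{r_1}}(x)$.

Otherwise, take the largest $r=2^jr_1$ such that the path has a marked edge longer than $Lr$ in every $\Gamma_i$. Then, for some $i$, it lies in the subconfiguration with kernel $K^i_{2r}$. Cutting it at $d$ such edges, we bound the probability by
\[
f_r(x):=d!\,\beta^d\sum_i\tau_{K^i_{2r}}^{*(d+1)}*J^1_r*\dots*J^d_r(x).
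\]
Hence $\tau_\beta\le\delta_0+f_*+\sum_rf_r$. By \eqref{e:hyp} and Lemma \ref{l:J},
\[
\|f_r\|_1\le Cr^\alpha,\qquad\|f_r\|_\infty\le CL^{-d}r^{\alpha-d},
\]
and $f_*$ satisfies these bounds with $r=1$. Expand the triple convolution and use the supremum norm on a factor of largest scale. All terms other than $\delta_0$ together contribute at most $CL^{-d}\sum_{j\ge0}2^{j(3\alpha-d)}$. This proves \eqref{e:rough}.

\smallskip
\emph{Case} (a). Fix $\beta\in[\beta_c/2,\beta_c)$. The kernel $M=K^i_{2r}-K^i_r$ satisfies $\|M\|_1\ge c_1r^{-\alpha}$. Take $a=\max\{\beta_c,2/c_1\}$. If $\chi_{K^i_{2r}}\le a(2r)^\alpha$, then
\[
\sum_uM(u)\tau_{K^i_{2r}}^{*3}(u)\le\|M\|_\infty\,\chi_{K^i_{2r}}^3\le Cr^{3\alpha-1-\gamma}r^{-\alpha}\le\tfrac12\|M\|_1
\]
for $r\ge r_1$, where $r_1$ does not depend on $\beta$. Lemma \ref{l:russo} then gives $\chi_{K^i_r}\le ar^\alpha$. This last bound holds for all sufficiently large $r$, since $\chi_\beta<\infty$. Downward induction proves \eqref{e:hyp}. Now let $\beta\uparrow\beta_c$ in \eqref{e:rough}.

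\smallskip
\emph{Case} (b). The function $b(\beta)=\sup_{u\ne0}\tau_\beta^{*3}(u)$ is continuous on $[0,\beta_c)$. At $\beta_0=1/(2\|J\|_1)$, the bound $\tau_{\beta_0}\le\sum_n(\beta_0J)^{*n}$ gives $b(\beta_0)\le CL^{-d}$.

Suppose $\beta\in[\beta_0,\beta_c)$ and $b(\beta)\le1/2$. Lemma \ref{l:russo} with $(K,M)=(0,\beta J)$ gives $\beta\le2/\|J\|_1$. With $(K,M)=(K^i_r,\beta J^i_r)$ it gives $\chi_{K^i_r}\le Cr^\alpha$ for $r\ge r_0$. Thus \eqref{e:hyp} holds with constants independent of $L$, and $b(\beta)\le CL^{-d}$. For large $L$, continuity shows that $b<1/2$ throughout $[\beta_0,\beta_c)$. Again let $\beta\uparrow\beta_c$ in \eqref{e:rough}.
\end{proof}

\section{Sharp upper bounds}\label{s:upper}

From now on we assume (c) and, after enlarging $\kappa$, that $L=1$. This section is devoted to the following estimate.

\begin{theorem}\label{t:upper}
For $\beta\in[\beta_c/2,\beta_c)$ and $x\in\Z^d$, we have $\tau_\beta(x)\le C\Phi_R(x)$.
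\end{theorem}

Put $T=\tau_{\beta_c}^{*3}$. As observed in \cite{BA91}, $T$ is bounded and tends to zero at infinity. Indeed, $\tau_\beta$ is positive definite, so $\|\widehat\tau_\beta\|_3^3\le T(0)$ for $\beta<\beta_c$. A weak limit $h\in L^3$ has Fourier coefficients $\tau_{\beta_c}$. Using Fej\'er means and monotone convergence, we see that $h^3\in L^1$ has Fourier coefficients $T$, and the Riemann--Lebesgue lemma applies.

Fix $q\in(1,2/\alpha)$ and $\eps\in(0,1/2)$ with $1+2\eps\le q(1-\eps)$. Enlarge $r_0$ so that $T(u)\le\eps$ for $|u|>r_0$ and the support of $J_{\le r_0}$ generates $\Z^d$. For every kernel $K\le\beta_cJ$,
\begin{equation}\label{e:chi}
\frac1{\|\beta_cJ-K\|_1}\le\chi_K\le\frac2{\|(\beta_cJ-K)_{>r_0}\|_1}.
\end{equation}
The lower bound follows from \eqref{e:exp}. For the upper bound, apply Lemma \ref{l:russo} to $\lambda K$ and $\lambda(\beta_cJ-K)_{>r_0}$, and let $\lambda\uparrow1$. Together with \eqref{e:J2}, this yields
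\begin{equation}\label{e:chir}
\chi_{\beta J_{\le r}}\asymp(r\wedge R)^\alpha,\qquad r_0\le r\le\infty,\quad\beta\in[\beta_c/2,\beta_c].
\end{equation}

We first show that edges of length at most $r$ rarely carry a connection much farther than $r$.

\begin{lemma}\label{l:moment}
For $r\ge r_0$ and $K\le\beta_cJ_{\le r}$, we have $\sum_xe^{c|x|/r}\tau_K(x)\le Cr^\alpha$.
\end{lemma}

\begin{proof}
Let $s_j=2^{j-1}r_0$. Put $K_0=0$ and $K_j=\beta_cJ_{\le s_j}$ for $j\ge1$, and define $K_t$ by linear interpolation. By monotonicity, it suffices to treat $r=s_n$ and $K=K_n$. For $|\xi|\le1/s_n$ and $0\le t\le n$, set
\[
\chi_t=\chi_{K_t},\qquad Z_t=\sum_x\cosh(\xi\cdot x)\tau_{K_t}(x),\qquad Y_t=Z_t/\chi_t-1\ge0.
\]
On symmetric non-negative functions, summation against $\cosh(\xi\cdot x)$ turns convolutions into products. Thus \eqref{e:exp} shows that $1/Z_t$, like $1/\chi_t$, is Lipschitz on $[0,n]$. We work on the maximal interval starting at $0$ on which $Y_t\le\eps$.

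For $j<t<j+1$, let $m=\|K_{j+1}-K_j\|_1$ and $b=|\xi|^2s_{j+1}^2$. Sum the first inequality in \eqref{e:russo} against $\cosh(\xi\cdot x)-1\ge0$. This gives
\[
(Z_t-\chi_t)'\le m\big((1+b)Z_t^2-\chi_t^2\big),
\]
and therefore
\begin{equation}\label{e:Y}
Y_t'\le m\chi_t\big((2+\eps)Y_t+4b\big)-Y_t\chi_t'/\chi_t.
\end{equation}
On $[0,1]$, the factor $m\chi_t$ is bounded. Since $Y_0=0$, Gronwall's inequality gives $Y_t\le C|\xi|^2$ there.

For $t>1$, the added edges are longer than $r_0$, so $\chi_t'\ge(1-\eps)m\chi_t^2$ by \eqref{e:russo}. Also $b\le C|\xi|^2\chi_t^{2/\alpha}$ by \eqref{e:chir}. Hence \eqref{e:Y} implies
\[
(Y_t\chi_t^{-q})'\le C|\xi|^2\chi_t^{2/\alpha-q-1}\chi_t'.
\]
As $q<2/\alpha$, integration gives $Y_t\le C|\xi|^2\chi_t^{2/\alpha}\le C|\xi|^2s_n^2$. For $|\xi|=c/s_n$ with $c$ small, this is at most $\eps/2$. The interval is then all of $[0,n]$, and $Z_n\le2\chi_n\le Cs_n^\alpha$. Taking $\xi$ along each coordinate axis finishes the proof.
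\end{proof}

To include longer edges, define for $f\ge0$ on $\Z^d$
\[
[f]_r:=\sup_{x\in\R^d}\frac{f(B(x,r))}{\Psi(x/r)}.
\]
For $r\ge r_0$ and $A\ge1$, we have
\begin{equation}\label{e:norm}
[f*g]_r\le C[f]_r[g]_r,\qquad[f]_r\le C(A)[f]_{Ar},\qquad[J_{>r}]_r\le Cr^{-\alpha}.
\end{equation}
The first inequality follows from Lemma \ref{l:psi}(i), since
\[
(f*g)(B(x,r))\le[g]_r\,(f*\mu_r^{*d})(B(x,r))\le[f]_r[g]_r\,\mu_r^{*2d}(B(x,r)).
\]
The second follows from Lemma \ref{l:psi}(iii). For the third, note that $\mu\le Cr^{-\alpha}\mu_r$ on $\{|z|>r/2\}$. By \eqref{e:transfer}, $J_{>r}(B(x,r))\le Cr^{-\alpha}\mu(B(x/r,2))$, and Lemma \ref{l:psi}(iii) applies again.

\begin{proposition}\label{p:tail}
For every $a>0$ there is $C$ such that $[\tau_K]_r\le Cr^\alpha$ whenever $r\ge r_0$, $K\le\beta_cJ$ and $\chi_K\le ar^\alpha$.
\end{proposition}

\begin{proof}
Let $s=Ar$ with $A\ge1$, and let $g=\tau_{K_{\le s}}$. By the hypothesis and Lemma \ref{l:moment},
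\[
g(B(x,s))\le(ar^\alpha)\wedge\big(Cs^\alpha e^{-c|x|/s}\big)\le CA^{-\alpha/2}s^\alpha e^{-c|x|/(2s)}.
\]
Lemma \ref{l:psi}(ii) gives $[g]_s\le CA^{-\alpha/2}s^\alpha$, with $C$ independent of $A$. By \eqref{e:exp} and \eqref{e:norm},
\[
[\tau_K]_s\le\sum_{n\ge0}\big[g*(K_{>s}*g)^{*n}\big]_s\le Cs^\alpha\sum_{n\ge0}(CA^{-\alpha/2})^n.
\]
Fix $A$ so that the series converges, and use the second inequality in \eqref{e:norm}.
\end{proof}

By Lemma \ref{l:psi}(iii), for each fixed $s\ge1$,
\begin{equation}\label{e:sum}
\Phi_R(x)\asymp\sum_{r\in S(s)}r^{\alpha-d}\Psi(x/r),\qquad S(s):=\{2^js:\ j\ge0,\ 2^j\le R\}.
\end{equation}
We also put
\[
H_r:=(J\1_{\Gamma_{1,r}})*\dots*(J\1_{\Gamma_{d,r}}).
\]
This function is supported in $\{|x|\le2dr\}$ and is at most $Cr^{-d-d\alpha}$ by \eqref{e:J3}.

\begin{proof}[Proof of Theorem \ref{t:upper}]
Let $K_{i,r}=\beta J(1-\1_{\Gamma_{i,r}})$. By \eqref{e:chi} and \eqref{e:J2}, $\chi_{K_{i,r}}\le Cr^\alpha$ for $r\ge r_0$. Call a path \emph{full at $r$} if it has an edge in each of $\Gamma_{1,r},\dots,\Gamma_{d,r}$.

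By Proposition \ref{p:tail}, an open path from $0$ to $x$ that is not full at $r_0$ exists with probability at most $\sum_i\tau_{K_{i,r_0}}(x)\le C\Psi(x)$.

For any other self-avoiding open path from $0$ to $x$, let $r$ be the largest element of $S(r_0)$ at which it is full. If $2r\in S(r_0)$, then the path uses only edges of $K=K_{i,2r}$ for some $i$. If $2r\notin S(r_0)$, then $r\asymp R$, and we take $K=\beta J$. In both cases $\chi_K\le Cr^\alpha$, by \eqref{e:chir} in the latter. Cut the path at one edge from each of $\Gamma_{1,r},\dots,\Gamma_{d,r}$. For given $r$ and $K$, the BK inequality bounds the probability that such a path exists by
\[
d!\,\beta^d\,\tau_K^{*(d+1)}*H_r(x)\le Cr^{-d-d\alpha}\,\tau_K^{*(d+1)}\big(B(x,3dr)\big)\le Cr^{\alpha-d}\Psi(x/r).
\]
In the last step, we covered the ball by boundedly many balls of radius $r$ and used Proposition \ref{p:tail}, \eqref{e:norm} and Lemma \ref{l:psi}(iii). There are at most $d$ choices of $K$ for each $r$. Summing and applying \eqref{e:sum} proves the theorem.
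\end{proof}

\section{Sharp lower bounds}\label{s:lower}

Fix $\beta\in[\beta_c/2,\beta_c)$. For $r\ge r_0$, put $\rho=r\wedge(r_0R)$ and $g=\tau_{\beta J_{\le\rho}}$. By \eqref{e:chir} and Lemma \ref{l:moment},
\begin{equation}\label{e:g}
\|g\|_1\asymp\rho^\alpha,\qquad\sum_y|y|^2g(y)\le C_1r^2\|g\|_1.
\end{equation}
We begin with a lower bound at distances of order $r$.

\begin{lemma}\label{l:local}
There is an integer $N\ge d$ such that, for all sufficiently large $r$, all $n$ with $2Nd\le n\le2Nd+d$, and all $y\in\Z^d$ with $|y|\le4dr$,
\[
g^{*(n+1)}*H_r^{*2N}(y)\ge c\,\|g\|_1^{n+1}\,r^{-2Nd\alpha-d}.
\]
\end{lemma}

\begin{proof}
Let $\eta_i$ be the restriction of $\mu$ to the points of $\{5/4\le|z|\le7/4\}$ within angle $\delta/2$ of $\pm\theta_i$. The measure $\eta=\eta_1*\dots*\eta_d$ is non-zero and symmetric. It has a bounded density by the determinant bound. Thus $\eta*\eta$ has a continuous density which is positive on some ball $B(0,3c_0)$. The density of $\eta^{*2N}$ is then bounded below on $B(0,2c_0N)$. Fix $N\ge d$ so large that
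\[
4d+\big(2C_1(2Nd+d+1)\big)^{1/2}\le c_0N.
\]
Using $\mu\ge r^{-\alpha}\mu_r$ and \eqref{e:transfer}, we find a constant $C_2$ such that, for large $r$,
\begin{equation}\label{e:H}
H_r^{*2N}\big(B(z,C_2)\big)\ge cr^{-2Nd\alpha}\,\eta^{*2N}\big(B(z/r,1/r)\big)\ge cr^{-2Nd\alpha-d},\qquad|z|\le c_0Nr.
\end{equation}
The Harris inequality gives $g(z)\ge g(z-v)g(v)$. Also $g(v)\ge c$ for $|v|<C_2$, by our choice of $r_0$. Hence $g\ge c\,g*\1_{B(0,C_2)}$, and
\[
g^{*(n+1)}*H_r^{*2N}(y)\ge c\sum_vg^{*(n+1)}(v)\,H_r^{*2N}\big(B(y-v,C_2)\big).
\]
By symmetry, \eqref{e:g} and Chebyshev's inequality, at least half of the mass of $g^{*(n+1)}$ lies in $\{|v|^2\le2C_1(n+1)r^2\}$. For these $v$, \eqref{e:H} applies with $z=y-v$.
\end{proof}

\begin{theorem}\label{t:lower}
For $\beta\in[\beta_c/2,\beta_c)$ and $x\in\Z^d$, we have $\tau_\beta(x)\ge c\Phi_R(x)$.
\end{theorem}

\begin{proof}
Let $r_1$ be a large constant, to be chosen below. Since $d>\alpha$, the function $\Phi_\infty$ is bounded. Since $\tau_{\beta_c/2}>0$ everywhere, we may assume $|x|\ge r_1$. Let $r\in S(r_1)$, and write $p=1-e^{-\beta J}\asymp J$.

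\smallskip
\emph{Step 1: chains with prescribed long steps.} Fix $0\le k\le d$ and $u_1,\dots,u_k\in\Z^d$ with
\begin{equation}\label{e:u}
|u_l|>r,\qquad|x-u_1-\dots-u_k|\le4dr.
\end{equation}
Call the list $(p\1_{\Gamma_{1,r}},\dots,p\1_{\Gamma_{d,r}})$ a \emph{block}. Write down $2N$ blocks, and insert $p(u_l)\delta_{u_l}$ between the $l$-th and the $(l+1)$-st block for $1\le l\le k$. Denote the resulting list by $M_1,\dots,M_n$, where $n=2Nd+k$. Set
\[
\Pi:=\|g\|_1^{n+1}\prod_{l=1}^n\|M_l\|_1.
\]
Apply Lemma \ref{l:chain} with $K=\beta J$. By Lemma \ref{l:local} and \eqref{e:J2}, the main term in \eqref{e:chain} is at least $c\Pi r^{-d}$.

To estimate the errors, put
\[
\omega(r):=\sup_{|u|>r}T(u)+\max_i\frac{\|T*(p\1_{\Gamma_{i,r}})\|_\infty}{\|p\1_{\Gamma_{i,r}}\|_1}.
\]
By \eqref{e:J1} and \eqref{e:J2}, the normalized function $p\1_{\Gamma_{i,r}}/\|p\1_{\Gamma_{i,r}}\|_1$ is at most $C/r$. As $T$ is bounded and vanishes at infinity, $\omega(r)\to0$ uniformly in $\beta$.

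Fix $i<j$, and write $V=V_{ij}$ and $W=W_{ij}$. Note that $\Pi=\|g\|_1^2\|V\|_1\|W\|_1$. Either $V$ contains a factor from a block, or it equals some $p(u_l)\delta_{u_l}$. Either $W$ contains $M_1$ or $M_n$, or it equals $\delta_0$. Consequently,
\begin{equation}\label{e:VW}
\sum_vV(v)T(v)\le\omega(r)\|V\|_1,\qquad T*W(x)\le\big(\omega(r)+T(x)\big)\|W\|_1.
\end{equation}
At most two blocks are divided between $V$ and $W$, so one of $V,W$ contains a whole block. If $W$ does, then $\|W\|_\infty\le Cr^{-d}\|W\|_1$ by \eqref{e:J2} and \eqref{e:J3}. The error term is then at most
\[
Cr^{-d}\|g\|_1^2\|W\|_1\sum_vV(v)T(v).
\]
If $V$ does, then $\|V\|_\infty\le Cr^{-d}\|V\|_1$, and the error term is at most
\[
Cr^{-d}\|g\|_1^2\|V\|_1\,T*W(x).
\]
By \eqref{e:VW}, the errors sum to at most $C(\omega(r)+T(x))\Pi r^{-d}$. None of these constants depends on $r_1$. We can therefore fix $r_1$ so that
\begin{equation}\label{e:chainlow}
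\sum_{a,b}\bP_\beta(F(a,b))\prod_{l=1}^nM_l(b_l-a_l)\ge c\,\Pi\,r^{-d}.
\end{equation}

\smallskip
\emph{Step 2: disjointness at one scale.} Consider a non-zero term in \eqref{e:chainlow}. The edges $\{a_l,b_l\}$ are longer than $r$. They are distinct, because on $F(a,b)$ they join different pairs of clusters. Let $E(a,b)$ be the event that they are open and that $F(a,b)$ occurs after they are deleted. Deleting them preserves $F(a,b)$, so independence gives
\[
\bP_\beta(E(a,b))\ge\bP_\beta(F(a,b))\prod_{l=1}^np(b_l-a_l).
\]
On $E(a,b)$, each of these edges is pivotal for $0\lr x$. Moreover, there is an open path from $0$ to $x$ whose other edges have length at most $r$. Thus $((a_l,b_l))_{l\le n}$ is exactly the ordered list of directed pivotal edges longer than $r$. It follows that the events $E(a,b)$ are pairwise disjoint, also as $k$ and $u_1,\dots,u_k$ vary. Let $E_r$ be their union.

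For $r\in S(r_1)$, \eqref{e:g} gives $\|g\|_1\ge cr^\alpha$. Hence $\Pi\ge cr^{(k+1)\alpha}\prod_lJ(u_l)$. Summing \eqref{e:chainlow} over \eqref{e:u}, we obtain
\begin{equation}\label{e:Er}
\bP_\beta(E_r)\ge cr^{\alpha-d}\sum_{k=0}^dr^{k\alpha}J_{>r}^{*k}\big(B(x,4dr)\big)\ge cr^{\alpha-d}\Psi(x/r).
\end{equation}
To verify the last inequality, write $\Psi(x/r)=\mu_r^{*d}(B(x,r))$ and split each factor at $|z|=2r$. The inner part has bounded mass and moves the sum by at most $2r$. The outer part is at most $r^\alpha\mu\1_{\{|z|>2r\}}$. Now apply \eqref{e:transfer} to the outer factors, recalling that $\kappa+1\le r$.

\smallskip
\emph{Step 3: summation over scales.} On $E_r$, there are at most $2Nd+d$ pivotal edges longer than $r$, and at least one has length in $(r,2r]$. By considering the smallest $r$ for which $E_r$ occurs, we see that at most $2Nd+d$ of the events $E_r$, $r\in S(r_1)$, occur together. Therefore
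\[
(2Nd+d)\,\tau_\beta(x)\ge\sum_{r\in S(r_1)}\bP_\beta(E_r).
\]
The theorem follows from \eqref{e:Er} and \eqref{e:sum}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
By Proposition \ref{p:triangle}, we may assume (c). Theorems \ref{t:upper} and \ref{t:lower} give $\tau_\beta\asymp\Phi_R$ for $\beta<\beta_c$. Monotone convergence extends this to $\beta_c$.

The same proofs give $G_\lambda\asymp\Phi_R$ for $\lambda\in[1/2,1]$ and $R=(1-\lambda)^{-1/\alpha}$, with the following substitutions. Replace $\beta_c$ by $1/\|J\|_1$, $\tau_K$ by $\sum_nK^{*n}$, and $p$ by $\beta J$. Then $\chi_K=(1-\|K\|_1)^{-1}$, the expansion in \eqref{e:exp} is an identity, and $\tau_t'=\tau_t*M*\tau_t$. Thus \eqref{e:russo} holds without its triangle term, and \eqref{e:chi}, Lemma \ref{l:moment} and Proposition \ref{p:tail} remain valid. In Theorem \ref{t:upper}, bound total weights of walks instead of probabilities. In Lemma \ref{l:local}, replace the Harris inequality by repeated use of $g\ge\beta J_{\le r_0}*g$. In Theorem \ref{t:lower}, let $E_r$ be the set of walks from $0$ to $x$ whose steps longer than $r$ follow one of the lists in Step 1, and whose other steps have length at most $\rho$. Its weight is exactly the sum of the main terms, and each walk belongs to at most $2Nd+d$ such sets. This proves \eqref{e:main}.

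Finally, the function $r^{\alpha-d}\Psi(\cdot/r)$ has $\ell^1$ norm at most $Cr^\alpha$ and supremum at most $Cr^{\alpha-d}$. By \eqref{e:sum} and the argument for \eqref{e:rough}, $\Phi_\infty^{*3}(0)<\infty$ when $d>3\alpha$. This proves the converse.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:cone}]
Condition \eqref{e:J} holds with $\sigma$ equal to surface measure restricted to $V$, and (a) holds with $\gamma=d-1$. Put $h(x)=1+\dist(x,V)$. We claim that
\[
\Psi(x)\asymp w(x):=(1+|x|)^{-d-\alpha}h(x)^{-\alpha}.
\]
This is the profile found for the heat kernel in \cite{Kan21}, and the lower bound uses the same two-jump geometry.

In the integral $w*w(x)$, we may assume by symmetry that $|x-y|\ge|x|/2$. If $|y|\le h(x)/2$, then $w(x-y)\le Cw(x)$. The other $y$ contribute at most
\[
C(1+|x|)^{-d-\alpha}\int_{|y|>h(x)/2}w(y)\,\rd y\le Cw(x).
\]
So $w*w\le Cw$. Since $\mu(B(x,1))\le Cw(x)$ and $w$ changes by a bounded factor on unit balls, it follows that $\Psi\le Cw$.

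For the lower bound, let $\Gamma$ be a one-sided cone of $V$ nearest to $x$, with unit axis $v$, and write $h=h(x)$. Choose a constant $A$ such that $B(Ahv,3h)\subset\Gamma$. If $y\in B(-Ahv,h)$, then $y\in V$, and $B(x-y,1)\subset\Gamma$ by convexity. Also $|x-y|\le C(1+|x|)$. Hence $\mu^{*2}(B(x,1))\ge cw(x)$, and Lemma \ref{l:psi}(iii) proves the claim.

Up to constants, $r^{\alpha-d}w(x/r)$ grows at least like $r^{2\alpha}$ for $r\le|x|$ and equals $r^{\alpha-d}$ for $r\ge|x|$. Thus $\Phi_R(x)$ is comparable to the value of this expression at $r=R\wedge|x|$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:axes}]
Let $f(t)=(1+|t|)^{-1-\alpha}$, so that $f*f\le Cf$. The measure $\mu^{*d}$ is a finite sum of product measures. Each factor is either $\delta_0$ or has density at most $Cf$, and one summand has density $\prod_if(x_i)$. Therefore $\Psi(x)\asymp\prod_if(x_i)$, which gives the first formula. At $\beta_c$ and $x=n(e_1+\dots+e_k)$, that formula is comparable to
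\[
n^{-k(1+\alpha)}\int_1^nr^{k(1+\alpha)-(d-\alpha)}\,\frac{\rd r}r+n^{\alpha-d}.
\]
Evaluating the integral gives the three cases.
\end{proof}

\begin{thebibliography}{KKK22}

\bibitem[AB87]{AB87} M. Aizenman and D. J. Barsky, Sharpness of the phase transition in percolation models, \emph{Comm. Math. Phys.} 108 (1987), 489--526.

\bibitem[AN84]{AN84} M. Aizenman and C. M. Newman, Tree graph inequalities and critical behavior in percolation models, \emph{J. Stat. Phys.} 36 (1984), 107--143.

\bibitem[Aou21]{Aou21} Y. Aoun, Sharp asymptotics of correlation functions in the subcritical long-range random-cluster and Potts models, \emph{Electron. Commun. Probab.} 26 (2021).

\bibitem[BA91]{BA91} D. J. Barsky and M. Aizenman, Percolation critical exponents under the triangle condition, \emph{Ann. Probab.} 19 (1991), 1520--1536.

\bibitem[BB24]{BB24} J. B\"aumler and N. Berger, Isoperimetric lower bounds for critical exponents for long-range percolation, \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 60 (2024).

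\bibitem[BK85]{BK85} J. van den Berg and H. Kesten, Inequalities with applications to percolation and reliability, \emph{J. Appl. Probab.} 22 (1985), 556--569.

\bibitem[BS07]{BS07} K. Bogdan and P. Sztonyk, Estimates of the potential kernel and Harnack's inequality for the anisotropic fractional Laplacian, \emph{Studia Math.} 181 (2007), 101--123.

\bibitem[CS15]{CS15} L.-C. Chen and A. Sakai, Critical two-point functions for long-range statistical-mechanical models in high dimensions, \emph{Ann. Probab.} 43 (2015), 639--681.

\bibitem[DT16]{DT16} H. Duminil-Copin and V. Tassion, A new proof of the sharpness of the phase transition for Bernoulli percolation and the Ising model, \emph{Comm. Math. Phys.} 343 (2016), 725--745.

\bibitem[HS90]{HS90} T. Hara and G. Slade, Mean-field critical behaviour for percolation in high dimensions, \emph{Comm. Math. Phys.} 128 (1990), 333--391.

\bibitem[HHS08]{HHS08} M. Heydenreich, R. van der Hofstad and A. Sakai, Mean-field behavior for long- and finite range Ising model, percolation and self-avoiding walk, \emph{J. Stat. Phys.} 132 (2008), 1001--1049.

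\bibitem[Hut22]{Hut22} T. Hutchcroft, Sharp hierarchical upper bounds on the critical two-point function for long-range percolation on $\Z^d$, \emph{J. Math. Phys.} 63 (2022).

\bibitem[Hut24]{Hut24} T. Hutchcroft, Pointwise two-point function estimates and a non-perturbative proof of conditional critical exponent values for long-range percolation, arXiv preprint, 2024.

\bibitem[Hut25]{Hut25} T. Hutchcroft, Critical long-range percolation I: High effective dimension, and II: Low effective dimension, arXiv preprints, 2025.

\bibitem[Kan21]{Kan21} J. Kang, Heat kernel estimates for anisotropic symmetric jump processes, arXiv preprint, 2021.

\bibitem[KKK22]{KKK22} M. Kassmann, K.-Y. Kim and T. Kumagai, Heat kernel bounds for nonlocal operators with singular kernels, \emph{J. Math. Pures Appl.} 164 (2022), 1--26.

\bibitem[Liu25]{Liu25} Y. Liu, High-dimensional long-range statistical mechanical models have random walk correlation functions, arXiv preprint, 2025.

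\bibitem[Wat07]{Wat07} T. Watanabe, Asymptotic estimates of multi-dimensional stable densities and their applications, \emph{Trans. Amer. Math. Soc.} 359 (2007), 2851--2879.

\end{thebibliography}

\end{document}
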